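\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{A short proof of decoupling in the \\ stationary two-species (T)ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ferrari and Gernholt proved that the two marginal height functions of the stationary two-species TASEP become independent along their characteristics, and that the mixed two-point functions vanish under KPZ scaling. We give short proofs of both results. For the first, we compute the influence of a single jump attempt on the height function and insert it into the Poincar\'e inequality. No backwards paths are needed, and the argument also covers ASEP, for which the decoupling at fixed densities had been left open. The second result follows, with a rate, from one summation by parts.
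\end{abstract}

\section{Introduction and main results} \label{sec_intro}

This paper gives a simpler proof of the decoupling theorem of Ferrari and Gernholt~\cite{FG25} for the stationary two-species totally asymmetric simple exclusion process (TASEP), and of their companion result on the two-point function. The partially asymmetric process (ASEP) requires no additional argument, so we treat the two models together. Section~\ref{sec_motivation} recalls where the problem comes from. Section~\ref{sec_results} contains the statements and a comparison with earlier work.

\subsection{Motivation: Decoupling of normal modes} \label{sec_motivation}

In a one-dimensional lattice gas with several conserved quantities, suitable linear combinations of the densities, the normal modes, each travel at their own speed. If these speeds differ, nonlinear fluctuating hydrodynamics predicts that the modes decouple, and that generically each of them fluctuates like a one-component system in the KPZ class~\cite{FSS13}.

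The normal modes of the two-species exclusion process are the density of first class particles and the density of all particles. Each of them alone is a stationary single-species process, whose height fluctuations~\cite{Agg18,BFP10,FS06} and two-point function~\cite{BFP14,LS25} are understood. What the prediction adds is that the two modes become independent, although they start from correlated data and are driven by the same randomness.

\subsection{Model formulation and results} \label{sec_results}

\paragraph{Model and notation.}
Fix $q\in[0,1)$ and set $p_+=1/(1-q)$ and $p_-=q/(1-q)$. A configuration is a map $\eta:\Z\to\{1,2,+\infty\}$, the labels standing for first class particles, second class particles and holes. Let $\mathcal P$ be a Poisson process on $\Z\times(0,\infty)\times\{+,-\}$, independent of the initial configuration, whose points $(y,u,\pm)$ occur at rate $p_\pm$ in the time $u$ for each $y$. At a point $(y,u,+)$, the labels at $y$ and $y+1$ are sorted so that the smaller one is on the right. At a point $(y,u,-)$, they are sorted the other way. TASEP is the case $q=0$. For $q>0$, our time $t$ is the time $(1-q)^{-1}t$ of~\cite{FG25}.

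Let $\rho_1\in(0,1)$ and $\rho_2\in(0,1-\rho_1)$. The marginals
\begin{equation}
\eta_t^{\rho_1}(j)=\Id_{\{\eta_t(j)=1\}},\qquad \eta_t^{\rho_1+\rho_2}(j)=\Id_{\{\eta_t(j)\leq 2\}}
\end{equation}
are single-species ASEPs, both driven by $\mathcal P$. There is exactly one translation-invariant stationary measure $\mu$ under which these marginals have Bernoulli product laws with densities $\rho_1$ and $\rho_1+\rho_2$~\cite{FKS91,Lig76,Mar20}. Throughout, $\eta_0$ has law $\mu$.

For $\rho\in\{\rho_1,\rho_1+\rho_2\}$, let $N^\rho_t$ be the net number of jumps of $\eta^\rho$ from $0$ to $1$ up to time $t$. The height function is determined by
\begin{equation} \label{eq_height}
h^\rho(0,t)=2N_t^\rho,\qquad h^\rho(j,t)-h^\rho(j-1,t)=1-2\eta_t^\rho(j).
\end{equation}
With $\chi=\rho(1-\rho)$ and $w\in\R$, its rescaled version is
\begin{equation} \label{eq_rescaled}
\mathfrak h^\rho(w,t)=\frac{h^\rho((1-2\rho)t+2w\chi^{1/3}t^{2/3},t)-(1-2\chi)t-2w(1-2\rho)\chi^{1/3}t^{2/3}}{-2\chi^{2/3}t^{1/3}}.
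\end{equation}
The single-species limit theorem, see~\cite{BFP10,FS06} for $q=0$ and~\cite{Agg18} for $q>0$, states that
\begin{equation} \label{eq_BR}
\lim_{t\to\infty}\Pb(\mathfrak h^\rho(w,t)\leq s)=F_{{\rm BR},w}(s),\qquad s\in\R,
\end{equation}
where $F_{{\rm BR},w}$ is the continuous distribution function of Baik and Rains~\cite{BR00}. The mixed two-point functions are
\begin{equation}
S^\#_{1,2}(j,t)=\Cov(\eta_t^{\rho_1}(j),\eta_0^{\rho_1+\rho_2}(0)),\quad
S^\#_{2,1}(j,t)=\Cov(\eta_t^{\rho_1+\rho_2}(j),\eta_0^{\rho_1}(0)).
\end{equation}
Non-integer sites are rounded down. We write $\|\cdot\|_2$ for the norm of $L^2(\Pb)$, and $C$ for constants that depend only on $q$ and the densities.

\paragraph{Main results and key techniques.}
For $q=0$, the following statement is Theorem~1.1 of~\cite{FG25}. The case $q>0$ is left open there, and we know of no earlier proof of it.

\begin{thm} \label{thm_decoupling}
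For every $q\in[0,1)$ and all $w,z,r,s\in\R$,
\begin{equation}
\lim_{t\to\infty}\Pb(\mathfrak h^{\rho_1}(w,t)\leq s,\ \mathfrak h^{\rho_1+\rho_2}(z,t)\leq r)=F_{{\rm BR},w}(s)\,F_{{\rm BR},z}(r).
\end{equation}
\end{thm}

The proof, given in Section~\ref{sec_decoupling}, rests on an identity for the stationary single-species process (Lemma~\ref{lem_influence}): the probability that an extra jump attempt at $(y,u)$ changes the height at $(x,t)$ is $\chi$ times the probability that a second class particle travels from $(y,u)$ to $(x,t)$. Summed over all of space-time, these influences bound the variance of the height only by $Ct$, far above its true order $t^{2/3}$. We sum them over the complement of a strip around the characteristic, where Chebyshev's inequality makes the sum $o(t^{2/3})$. Up to a negligible error, each height is therefore a function of the randomness in its own strip. After a time $o(t)$, the two strips are disjoint.

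The second result contains Theorem~1.3 and Corollaries~1.4 and~1.9 of~\cite{FG25}.

\begin{thm} \label{thm_two_point}
Let $q\in[0,1)$ and $S\in\{S^\#_{1,2},S^\#_{2,1}\}$. For all $t\geq0$ and all finitely supported $f:\Z\to\R$,
\begin{equation} \label{eq_gradient_bound}
\Bigl|\sum_{j\in\Z}f(j)S(j,t)\Bigr|\leq C\Bigl(\sum_{j\in\Z}(f(j+1)-f(j))^2\Bigr)^{1/2}.
\end{equation}
In particular, for every smooth, compactly supported $\phi:\R\to\R$ and every speed $v\in\R$,
\begin{equation} \label{eq_decay}
t^{-2/3}\sum_{w\in t^{-2/3}\Z}\phi(w)\,t^{2/3}S(vt+wt^{2/3},t)=\mathcal O(t^{-1/3})\quad\text{as }t\to\infty.
\end{equation}
\end{thm}

Apart from two general variance inequalities and the facts recalled above, we quote two results. One is the queueing representation of $\mu$ (Theorem~\ref{thm_queue}). The other is the pair of single-species second moment bounds that Bal\'azs and Sepp\"al\"ainen obtained by coupling (Theorem~\ref{thm_BS}). The limit~\eqref{eq_BR} serves only to identify the marginal laws, and no result of~\cite{FG25} is used.

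\paragraph{Related work.}
Aggarwal, Corwin and Hegde~\cite{ACH24} obtained decoupling for the two-species ASEP in a double limit: the densities are taken at distance of order $t^{-1/3}$, and their rescaled difference is sent to infinity afterwards. Their proof passes through the directed landscape.

Bounding a variance by the probability that a geodesic visits a given place is a classical idea in first passage percolation~\cite{Kes93}. In the KPZ class, derivatives with respect to the randomness were used by Pimentel~\cite{Pim22} to prove asymptotic independence from the initial data, and by Gu and Pu~\cite{GP25} to study spatial decorrelation. Lemma~\ref{lem_influence} is a relative of the known identities between currents, two-point functions and second class particles~\cite{BS09,PS02}. The half-line independence in Lemma~\ref{lem_half_line} is a familiar property of queues; see~\cite{FS20,She23} for its counterpart for Busemann functions.

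\begin{remark}
Our closest source is~\cite{FG25}, from which we keep three ideas. The first is to discard an initial time interval and then to separate the randomness in space; this is a form of slow decorrelation~\cite{CFP12}. The second is to compare the departures of the queue with its arrivals. The third is to pass between $S^\#_{2,1}$ and $S^\#_{1,2}$ by particle-hole duality.

The main difference is the localisation. In~\cite{FG25}, the height is written as a minimum over processes with step initial data. Backwards paths are constructed and ordered, their endpoints are controlled, and they are confined by means of the estimates of~\cite{BF22}. Lemma~\ref{lem_influence} and Proposition~\ref{prop_localisation} replace all of these steps. Next, the configurations in the two strips are separated in~\cite{FG25} by finding a second class particle between them and conditioning on it. We use that the two marginals which matter are exactly independent. Finally, our proof of Theorem~\ref{thm_two_point} involves neither height functions nor fluctuation estimates.

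Backwards paths do have an advantage: they also handle the non-stationary initial data in Theorems~1.6 and~1.8 of~\cite{FG25}. Our argument uses stationarity, and we do not treat those variants.
\end{remark}

\paragraph{Outline.}
Section~\ref{sec_localisation} localises the height function of a single species. Section~\ref{sec_measure} collects what we need about $\mu$. Theorems~\ref{thm_decoupling} and~\ref{thm_two_point} are proven in Sections~\ref{sec_decoupling} and~\ref{sec_two_point}, respectively.

\section{Localisation of the single-species height function} \label{sec_localisation}

In this section, $\xi_t\in\{0,1\}^\Z$ is a single-species ASEP driven by $\mathcal P$ and started from the Bernoulli product measure with density $\rho\in(0,1)$. Its height function $h$ is defined as in~\eqref{eq_height}, and we put $\chi=\rho(1-\rho)$ and $v=1-2\rho$.

\subsection{Basic coupling and the second class particle}

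Almost surely, there are bonds arbitrarily far to the left and to the right that carry no point of $\mathcal P$ up to time $t$. They cut $\Z$ into finite blocks. Hence the evolution is defined for all initial configurations at once, and it remains so when a point is added to $\mathcal P$.

A point $(y,u,+)$ replaces the height at $y$ by $\min\{h(y-1,u),h(y+1,u)\}+1$, and a point $(y,u,-)$ replaces it by $\max\{h(y-1,u),h(y+1,u)\}-1$. The evolution therefore preserves the pointwise order of height profiles and commutes with the addition of constants.

Two configurations that differ at exactly one site continue to do so when driven by the same points. The discrepancy is a second class particle. Let $X_t$ be its position when it starts at the origin and the other sites are independent Bernoulli variables with mean $\rho$.

\begin{thm}[Theorem~2.2 and Corollary~2.3 of~\cite{BS10}] \label{thm_BS}
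For all sufficiently large $t$,
\begin{equation} \label{eq_BS}
\E[(X_t-vt)^2]\leq Ct^{4/3}\qquad\text{and}\qquad \Var(h(vt,t))\leq Ct^{2/3}.
\end{equation}
\end{thm}

In~\cite{BS10}, the two jump rates add up to one, which is a linear change of time, and the second bound is stated for the current $(h(x,t)-x)/2$. Since $X$ jumps at a bounded rate, its second moment is bounded on bounded time intervals. Chebyshev's inequality thus gives
\begin{equation} \label{eq_chebyshev}
\Pb(|X_u-vu|\geq\ell)\leq Ct^{4/3}\ell^{-2}\qquad\text{for all }t\geq1,\ u\in[0,t],\ \ell>0.
\end{equation}

\subsection{Influence of initial sites and jump attempts}

Fix $x\in\Z$ and $t>0$, and regard $H=h(x,t)$ as a function of $\xi_0$ and $\mathcal P$. It is square integrable, because $|H|$ is at most $|x|$ plus twice the number of points at the bond $(x,x+1)$ up to time $t$. Let $\partial_yH$ be the value of $H$ with $\xi_0(y)$ set to $1$, minus its value with $\xi_0(y)$ set to $0$. Let $D^\pm_{y,u}H$ be the change of $H$ caused by adding $(y,u,\pm)$ to $\mathcal P$.

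\begin{lem} \label{lem_influence}
For all $y\in\Z$ and $u\in(0,t)$,
\begin{align}
\E[(\partial_yH)^2]&=\begin{cases}4\,\Pb(y+X_t\leq x),& y\geq1,\\ 4\,\Pb(y+X_t>x),& y\leq0,\end{cases} \label{eq_influence_site}\\
\E[(D^\pm_{y,u}H)^2]&=4\chi\,\Pb(y+X_{t-u}=x). \label{eq_influence_clock}
\end{align}
\end{lem}

\begin{proof}
The two processes defining $\partial_yH$ have a single discrepancy, whose position $Y_u$ is distributed as $y+X_u$. By~\eqref{eq_height}, the difference of their heights at $(j,u)$ has the form $c_u-2\cdot\Id_{\{Y_u\leq j\}}$. Both heights vanish at $(0,0)$, so $c_0=2\cdot\Id_{\{y\leq0\}}$. At a bond far to the left that carries no point, neither height changes, so $c_t=c_0$. Hence
\begin{equation} \label{eq_derivative}
\partial_yH=2\bigl(\Id_{\{y\leq0\}}-\Id_{\{Y_t\leq x\}}\bigr),
\end{equation}
which gives~\eqref{eq_influence_site}.

For~\eqref{eq_influence_clock}, we first consider an exchange at time $0$ across the bond $(1,2)$. Let $\Gamma(x,t)$ be the value of $H$ with $(\xi_0(1),\xi_0(2))$ set to $(0,1)$, minus its value with this pair set to $(1,0)$. The two initial height profiles agree except at site $1$, where the first is higher by $2$. By monotonicity and parity, $\Gamma(x,t)\in\{0,2\}$. Conditioning on the pair $(\xi_0(1),\xi_0(2))$, and then using $\Cov(H,\xi_0(y))=\chi\E[\partial_yH]$, we find
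\begin{equation}
\chi\,\E[\Gamma(x,t)]=\E[H(\xi_0(2)-\xi_0(1))]=\chi\,\E[\partial_2H]-\chi\,\E[\partial_1H].
\end{equation}
By~\eqref{eq_derivative}, the right hand side equals $2\chi\,\Pb(X_t=x-1)$. As $\Gamma^2=2\Gamma$, it follows that
\begin{equation} \label{eq_gamma}
\E[\Gamma(x,t)^2]=4\,\Pb(X_t=x-1).
\end{equation}

Now add the point $(y,u,+)$. It has an effect only if $(\xi_u(y),\xi_u(y+1))=(1,0)$. In that case, it turns this pair into $(0,1)$ and leaves $h(y-1,u)$ unchanged. The configuration $\xi_u$ has the same law as $\xi_0$ and is independent of the points after time $u$. Moving the space-time origin to $(y-1,u)$ therefore shows that
\begin{equation}
D^+_{y,u}H\overset{(d)}{=}\Id_{\{(\xi_0(1),\xi_0(2))=(1,0)\}}\,\Gamma(x-y+1,t-u).
\end{equation}
The two factors are independent and the first has mean $\chi$, so~\eqref{eq_gamma} yields~\eqref{eq_influence_clock}. For $D^-_{y,u}H$, replace $(1,0)$ by $(0,1)$ and $\Gamma$ by $-\Gamma$.
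\end{proof}

\subsection{Localisation in a strip}

We recall two general inequalities for a square integrable random variable $F$. If $F$ is a function of countably many independent random elements $Z_i$, the Efron--Stein inequality\footnote{See Theorem~3.1 of~\cite{BLM13}. The countable case follows from the finite one by martingale convergence.} states that
\begin{equation} \label{eq_ES}
\Var(F)\leq\sum_i\E\bigl[\Var(F\mid Z_k,\,k\neq i)\bigr].
\end{equation}
If $F$ is a function of a Poisson process $\Pi$ with $\sigma$-finite intensity $\nu$, the Poincar\'e inequality (Theorem~18.7 of~\cite{LP17}) states that
\begin{equation} \label{eq_Poincare}
\Var(F)\leq\int\E\bigl[(F(\Pi+\delta_\zeta)-F(\Pi))^2\bigr]\,\nu(d\zeta).
\end{equation}

Let $\mathcal F_L$ be the $\sigma$-algebra generated by the variables $\xi_0(y)$ with $|y|\leq L$ and by the points $(y,u,\pm)$ of $\mathcal P$ in the strip $|y-vu|\leq L$.

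\begin{prop} \label{prop_localisation}
If $1\leq L\leq t$ and $|x-vt|\leq L/2$, then
\begin{equation}
\bigl\|h(x,t)-\E[h(x,t)\mid\mathcal F_L]\bigr\|_2\leq Ct^{7/6}L^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Condition on $\mathcal F_L$. The remaining randomness consists of the variables $\xi_0(y)$ with $|y|>L$ and of the restriction of $\mathcal P$ to the complement of the strip. Apply~\eqref{eq_ES} to these independent elements, bound the term of the Poisson process by~\eqref{eq_Poincare}, and take expectations. For $H=h(x,t)$, the result is
\begin{equation} \label{eq_two_terms}
\E[\Var(H\mid\mathcal F_L)]\leq\chi\sum_{|y|>L}\E[(\partial_yH)^2]
+\sum_{\pm}p_\pm\int_0^t\sum_{y:\,|y-vu|>L}\E[(D^\pm_{y,u}H)^2]\,du.
\end{equation}
For $|y|>L$, the event in~\eqref{eq_influence_site} forces $|X_t-vt|\geq|y|-L/2\geq|y|/2$. By~\eqref{eq_chebyshev}, the first term in~\eqref{eq_two_terms} is at most
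\begin{equation}
Ct^{4/3}\sum_{|y|>L}y^{-2}\leq Ct^{4/3}L^{-1}\leq Ct^{7/3}L^{-2}.
\end{equation}
By~\eqref{eq_influence_clock} and~\eqref{eq_chebyshev}, the integrand in the second term equals
\begin{equation}
4\chi\,\Pb(|x-X_{t-u}-vu|>L)\leq4\chi\,\Pb(|X_{t-u}-v(t-u)|\geq L/2)\leq Ct^{4/3}L^{-2}.
\end{equation}
So the second term is also at most $Ct^{7/3}L^{-2}$, and we take square roots.
\end{proof}

\section{The stationary measure of the two-species process} \label{sec_measure}

\subsection{Queueing representation}

Take independent random variables $a(i),s(i),b(i)$, $i\in\Z$. The arrivals $a(i)$ and services $s(i)$ are Bernoulli with means $\rho_1$ and $\rho_1+\rho_2$. The $b(i)$ are positive integers with $\Pb(b(i)>k)=q^k$ for $k\geq1$, so that $b(i)=1$ for TASEP. The queue runs from right to left, with departures $d(i)$ and lengths $Q_i\geq0$ given by
\begin{equation} \label{eq_queue}
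d(i)=s(i)\,\Id_{\{a(i)=1\text{ or }b(i)\leq Q_{i+1}\}},\qquad Q_i=Q_{i+1}+a(i)-d(i).
\end{equation}
The length is a birth-and-death chain. From state $k$, it moves up with probability $\rho_1(1-\rho_1-\rho_2)$ and down with probability $(1-\rho_1)(\rho_1+\rho_2)(1-q^k)$. As $k\to\infty$, the ratio of these probabilities tends to a limit smaller than one. By detailed balance, the chain has a stationary distribution with an exponential tail.

We use the stationary version of the queue. Thus $\Var(Q_0)<\infty$, the sequence $(a(i),s(i),b(i),Q_i)_{i\in\Z}$ is translation-invariant in law, and for each $m\in\Z$ its terms with $i>m$ are independent of the later inputs $(a(i),s(i),b(i))_{i\leq m}$.

\begin{thm}[\cite{Ang06,FM07} for $q=0$, \cite{Mar20} for $q\in[0,1)$] \label{thm_queue}
Under $\mu$, the pair of configurations $(\eta^{\rho_1},\eta^{\rho_1+\rho_2})$ has the same law as $(d,s)$.
\end{thm}

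The particles in~\cite{FM07,Mar20} drift to the left, and we have reflected the construction accordingly.

\subsection{Independence on complementary half-lines}

\begin{lem} \label{lem_half_line}
Under $\mu$, the families $(\eta^{\rho_1}(i))_{i>m}$ and $(\eta^{\rho_1+\rho_2}(i))_{i\leq m}$ are independent for every $m\in\Z$.
\end{lem}

\begin{proof}
By~\eqref{eq_queue}, $(d(i))_{i>m}$ is a function of $(a(i),s(i),b(i),Q_i)_{i>m}$, and this family is independent of $(s(i))_{i\leq m}$.
\end{proof}

The orientation in Lemma~\ref{lem_half_line} is the one we need, because the characteristic of $\eta^{\rho_1}$ lies to the right of that of $\eta^{\rho_1+\rho_2}$.

\section{Asymptotic decoupling of height functions} \label{sec_decoupling}

\begin{proof}[Proof of Theorem~\ref{thm_decoupling}]
Let $t$ be large, and set $\tau=t^{7/8}$ and $L=\rho_2\tau/2$. For $\rho\in\{\rho_1,\rho_1+\rho_2\}$, put $y_\rho=\lfloor(1-2\rho)\tau\rfloor$. Let $\mathcal G^\rho$ be the $\sigma$-algebra generated by
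\begin{itemize}
\item the variables $\eta^\rho_\tau(y)$ in the window $|y-y_\rho|\leq L$, and
\item the points $(y,u,\pm)$ of $\mathcal P$ in the strip $u>\tau$, $|y-y_\rho-(1-2\rho)(u-\tau)|\leq L$.
\end{itemize}

First, $\mathcal G^{\rho_1}$ and $\mathcal G^{\rho_1+\rho_2}$ are independent. Indeed, $y_{\rho_1}-y_{\rho_1+\rho_2}\geq4L-1>2L$, so the window for $\rho_1$ lies strictly to the right of the window for $\rho_1+\rho_2$. Since $\eta_\tau$ has law $\mu$, Lemma~\ref{lem_half_line} shows that the two families of occupation variables are independent. The strips move apart as $u$ grows and hence are disjoint. The points in them are therefore independent of each other and of $\eta_\tau$.

Second, each height is almost measurable with respect to its $\sigma$-algebra. Fix $w\in\R$, let $x=\lfloor(1-2\rho)t+2w\chi^{1/3}t^{2/3}\rfloor$, and write
\begin{equation}
h^\rho(x,t)=h^\rho(y_\rho,\tau)+H.
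\end{equation}
Seen from the space-time point $(y_\rho,\tau)$, the increment $H$ is the height at $(x-y_\rho,t-\tau)$ of a stationary single-species ASEP, and $\mathcal G^\rho$ is the $\sigma$-algebra $\mathcal F_L$ of that process. For large $t$, we have $1\leq L\leq t-\tau$ and
\begin{equation}
|x-y_\rho-(1-2\rho)(t-\tau)|\leq2|w|t^{2/3}+2\leq L/2.
\end{equation}
The variance bound in~\eqref{eq_BS} and Proposition~\ref{prop_localisation} now give
\begin{equation}
\begin{aligned}
\bigl\|h^\rho(x,t)-\E[h^\rho(x,t)\mid\mathcal G^\rho]\bigr\|_2
&\leq\Var(h^\rho(y_\rho,\tau))^{1/2}+\bigl\|H-\E[H\mid\mathcal G^\rho]\bigr\|_2\\
&\leq C\tau^{1/3}+Ct^{7/6}\tau^{-1}=2Ct^{7/24}.
\end{aligned}
\end{equation}
After the rescaling~\eqref{eq_rescaled}, this reads
\begin{equation} \label{eq_approximation}
\bigl\|\mathfrak h^\rho(w,t)-\E[\mathfrak h^\rho(w,t)\mid\mathcal G^\rho]\bigr\|_2\leq Ct^{-1/24}.
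\end{equation}

To conclude, let $U_t=\E[\mathfrak h^{\rho_1}(w,t)\mid\mathcal G^{\rho_1}]$ and $V_t=\E[\mathfrak h^{\rho_1+\rho_2}(z,t)\mid\mathcal G^{\rho_1+\rho_2}]$. By~\eqref{eq_BR} and~\eqref{eq_approximation}, they converge in distribution to $F_{{\rm BR},w}$ and $F_{{\rm BR},z}$. They are independent, so $(U_t,V_t)$ converges to the product law. By~\eqref{eq_approximation} again, so does $(\mathfrak h^{\rho_1}(w,t),\mathfrak h^{\rho_1+\rho_2}(z,t))$. The limiting distribution function is continuous, and the theorem follows.
\end{proof}

\begin{remark}
The $\sigma$-algebras $\mathcal G^\rho$ do not depend on $w$. Hence~\eqref{eq_approximation} also shows that $\mathfrak h^{\rho_1}(\cdot,t)$ and $\mathfrak h^{\rho_1+\rho_2}(\cdot,t)$ are asymptotically independent in the sense of finite-dimensional distributions.
\end{remark}

\section{Two-point function} \label{sec_two_point}

The departures of the queue differ from its arrivals by a discrete gradient, and the process of all particles does not depend on the arrivals. These two facts give the decay.

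\begin{proof}[Proof of Theorem~\ref{thm_two_point}]
By Theorem~\ref{thm_queue}, we may take $(\eta_0^{\rho_1},\eta_0^{\rho_1+\rho_2})=(d,s)$, with the queue independent of $\mathcal P$. Write $\xi_t=\eta_t^{\rho_1+\rho_2}$. This configuration is a function of the services and of $\mathcal P$, so it is independent of $a(0)$. By~\eqref{eq_queue}, $d(0)=a(0)+Q_1-Q_0$. Translation invariance then yields
\begin{equation}
S^\#_{2,1}(j,t)=\Cov(\xi_t(j),Q_1-Q_0)=\Cov(\xi_t(j-1)-\xi_t(j),Q_0).
\end{equation}
Summing by parts, we obtain
\begin{equation}
\sum_{j\in\Z}f(j)S^\#_{2,1}(j,t)=\Cov\Bigl(\sum_{j\in\Z}(f(j+1)-f(j))\,\xi_t(j),\ Q_0\Bigr).
\end{equation}
The variables $\xi_t(j)$, $j\in\Z$, are independent with variance at most $1/4$. The Cauchy--Schwarz inequality gives~\eqref{eq_gradient_bound} for $S^\#_{2,1}$, with $C=\frac12\Var(Q_0)^{1/2}$.

For $S^\#_{1,2}$, we use particle-hole duality as in~\cite{FG25}. Exchanging the labels $1$ and $+\infty$ and reflecting $\Z$ preserves the dynamics. The transformed process is stationary and translation-invariant. Its first class particles are described by $1-\eta_t^{\rho_1+\rho_2}(-j)$ and all of its particles by $1-\eta_t^{\rho_1}(-j)$, and both marginals have Bernoulli product laws. By uniqueness, it is the stationary process with densities $(1-\rho_1-\rho_2,\rho_2)$. Its function $S^\#_{2,1}$ at $(-j,t)$ equals the original $S^\#_{1,2}(j,t)$. The right hand side of~\eqref{eq_gradient_bound} is invariant under reflection of $f$, so the bound carries over.

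Finally, take $f(j)=\phi((j-\lfloor vt\rfloor)t^{-2/3})$. This function has $\mathcal O(t^{2/3})$ non-zero increments, each of size $\mathcal O(t^{-2/3})$. Thus~\eqref{eq_gradient_bound} implies~\eqref{eq_decay}.
\end{proof}

\end{document}
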